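\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Optimal constants for non-local approximations of Sobolev norms and total variation with general interaction laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the non-local functionals of H.~Brezis and H.-M.~Nguyen, in which two points interact through a function $\ph$ of the difference of their values. We prove Gamma-convergence to a multiple of the Sobolev norm or of the total variation, in every dimension, for every bounded Borel function $\ph$ with $\ph(0)=0$, and for unbounded ones under a tail condition. Neither monotonicity nor continuity is needed. Apart from the usual geometric factor, the constant does not depend on the dimension.

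We compute the constant for two classes of laws. The first contains the classical threshold law, and the second contains the Gaussian law. We also find the critical power of decay of $\ph$ beyond which the constant vanishes, and we show that an integrability condition alone does not guarantee that the Gamma-limit exists.

\medskip
\noindent\textbf{Mathematics Subject Classification 2020:} 49J45, 26B30, 46E35.

\medskip
\noindent\textbf{Key words:} Gamma-convergence, Sobolev spaces, total variation, non-local functional, interaction law, cell problem.
\end{abstract}

\section{Introduction}

Let us fix a real number $p\ge1$, a dimension $d\ge1$, and an open set $\Omega\subseteq\R^d$. An \emph{interaction law} is a Borel function $\ph:[0,\infty)\to[0,\infty)$ with $\ph(0)=0$. For $\delta>0$ and $u:\Omega\to\R$ measurable, we consider
\[
\Lambda_\delta(\ph,u,\Omega):=\iint_{\Omega^2}\frac{\ph_\delta(u(y)-u(x))}{|y-x|^{d+p}}\,dx\,dy,
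\qquad
\ph_\delta(t):=\delta^p\ph\left(\frac{|t|}{\delta}\right).
\]
The expected limit as $\delta\to0^+$ is a multiple of the functional $\Lambda_0(u,\Omega)$, which equals $\int_\Omega|\nabla u|^p$ if $p>1$ and $u\in W^{1,p}(\Omega)$, equals the total variation of $u$ if $p=1$ and $u\in BV(\Omega)$, and is $+\infty$ otherwise. The relevant constants are
\[
G_{d,p}:=\int_{\mathbb{S}^{d-1}}|\sigma_1|^p\,d\sigma,
\qquad
N(\ph):=\int_0^\infty\frac{\ph(t)}{t^{1+p}}\,dt,
\qquad
C_p:=\int_1^2\frac{dt}{t^p}.
\]
For reasonable laws and smooth $u$, the pointwise limit is $G_{d,p}N(\ph)\Lambda_0(u,\Omega)$. The Gamma-limit, which we always take in $L^p(\Omega)$, can be smaller. The following results are known.

\begin{itemize}
\item \emph{The threshold law.} The case $\ph=\one_{(1,\infty)}$ was studied by H.-M.~Nguyen and J.~Bourgain~\cite{Ng06,BoNg,Ng11}. C.~Antonucci, M.~Gobbino, M.~Migliorini and N.~Picenni~\cite[Theorem~1.1]{AGMP} proved that the Gamma-limit is $\frac1pG_{d,p}C_p\Lambda_0$, and that smooth recovery families exist.

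\item \emph{Nondecreasing laws.} H.~Brezis and H.-M.~Nguyen~\cite{BN1,BN2} considered nondecreasing laws with finitely many discontinuities and
\begin{equation}\label{hp:BN}
\ph(t)\le C\min\{t^{p+1},1\}.
\end{equation}
They proved Gamma-convergence to $G_{d,p}\,k\,\Lambda_0$, where $k>0$ is implicit and may depend on $d$. For $p=1$, Antonucci, Gobbino and Picenni~\cite{AGP} showed that $k=N(\ph)$ for some special laws, which are piecewise affine on dyadic intervals.

\item \emph{Non-monotone laws.} For $d=1$, Brezis and Nguyen~\cite{BN3} removed monotonicity. In this case $k$ vanishes if $\ph$ has compact support, and is positive if $\liminf_{t\to\infty}\ph(t)>0$.
\end{itemize}

A different extension of the threshold law was introduced in~\cite{BSVY}. Its Gamma-convergence, with an implicit constant, has recently been proved in~\cite{LYYYZ} (see also~\cite{GP,Pic}). We do not treat that family here.

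The works above leave four questions, which to our knowledge are still open.

\begin{itemize}
\item \emph{Question 1} (\cite{BN3}). Is monotonicity needed when $d\ge2$?
\item \emph{Question 2} (see~\cite{BN1,AGP}). Is $k$ independent of $d$? What is its value, for instance for the model laws $\min\{t^2,1\}$ and $1-e^{-t^2}$ when $p=1$?
\item \emph{Question 3} (\cite{BN3}). Is there a weaker natural condition at infinity that implies $k>0$?
\item \emph{Question 4} (\cite{BN3}). Can (\ref{hp:BN}) be replaced by $N(\ph)<\infty$?
\end{itemize}

Our answers are expressed through a one-dimensional cell problem. A \emph{profile} is a Borel function $w\in L^p_{\rm loc}(\R)$ such that $w(x+T)=w(x)+T$ for some $T>0$ and all $x$. We set
\begin{equation}\label{defn:cell}
\E(\ph,w):=\frac1T\int_0^Tdx\int_0^\infty\frac{\ph(|w(x+h)-w(x)|)}{h^{1+p}}\,dh,
\qquad
\kappa(\ph):=\inf_w\E(\ph,w).
\end{equation}
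The profile $w(x)=x$ shows that $0\le\kappa(\ph)\le N(\ph)\le\infty$. Our only assumption on the law is
\begin{equation}\label{hp:tail}
\int_1^\infty\frac{\Phi(t)}{t^{1+p}}\,dt<\infty,
\qquad\text{where}\quad\Phi(t):=\sup_{0\le s\le t}\ph(s).
\end{equation}
It holds for every bounded law, and for every nondecreasing law with $N(\ph)<\infty$.

\begin{thm}[Gamma-convergence]\label{thm:main}
Let $p\ge1$ and $d\ge1$, let $\Omega$ be $\R^d$ or a bounded Lipschitz domain, and let $\ph$ be an interaction law satisfying (\ref{hp:tail}). Then, with the convention $0\cdot\infty=0$,
\[
\Gamma\text{--}\lim_{\delta\to0^+}\Lambda_\delta(\ph,u,\Omega)=G_{d,p}\,\kappa(\ph)\,\Lambda_0(u,\Omega)
\qquad\forall u\in L^p(\Omega).
\]
If $\ph$ is nondecreasing, recovery families can be chosen among the restrictions to $\Omega$ of functions in $C^\infty_c(\R^d)$.
\end{thm}

\begin{thm}[Optimal constants]\label{thm:values}
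Let $\ph$ be a nondecreasing law satisfying (\ref{hp:tail}).
\begin{enumerate}
\item[(1)] We have $C_pN(\ph)\le\kappa(\ph)\le N(\ph)$.
\item[(2)] If $\ph$ vanishes on $[0,1]$ and is concave on $(1,\infty)$, then
\[
\kappa(\ph)=\frac1p\sum_{n=1}^\infty\big(\ph(n+1)-\ph(n)\big)\int_n^{n+1}\frac{dt}{t^p}.
\]
\item[(3)] If $\ph$ is continuous and $r\mapsto\ph(r^{1/(p+2)})$ is concave, then $\kappa(\ph)=N(\ph)$.
\end{enumerate}
\end{thm}

For $\ph=\one_{(1,\infty)}$, statement~(2) gives $\kappa=C_p/p$, so the two theorems contain the main result of~\cite{AGMP}. Statement~(3) applies to $\min\{t^q,1\}$, $1-e^{-t^q}$ and $t^q/(1+t^q)$ whenever $p<q\le p+2$. In particular, for $p=1$,
\[
\kappa\big(\min\{t^2,1\}\big)=2,
\qquad
\kappa\big(1-e^{-t^2}\big)=\sqrt\pi,
\]
and for these laws there is no gap between Gamma-limit and pointwise limit. For $p=1$ and the laws of~\cite{BN1}, statement~(1) was known from~\cite{BN1,AGMP}.

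\begin{thm}[Critical decay]\label{thm:decay}
Let $\ph$ be a law satisfying (\ref{hp:tail}).
\begin{enumerate}
\item[(1)] If $\liminf_{t\to\infty}t^{p(p-1)}\ph(t)>0$, then $\kappa(\ph)>0$.
\item[(2)] If $\ph(t)=O(t^{-\alpha})$ as $t\to\infty$ for some $\alpha>p(p-1)$, then $\kappa(\ph)=0$.
\item[(3)] If $p=1$, $N(\ph)<\infty$, and $\ph(t)\to0$ as $t\to\infty$, then $\kappa(\ph)=0$.
\end{enumerate}
\end{thm}

So the sufficient condition of~\cite{BN3} can be weakened by exactly the power $p(p-1)$.

By Theorem~\ref{thm:main}, the answer to Question~4 is positive for nondecreasing laws and for bounded laws. In general it is negative.

\begin{thm}[Integrability is not enough]\label{thm:counter}
Let $p=2$ and $\Omega=(-1,1)$. There is a continuous law $\ph$, vanishing near the origin, such that $N(\ph)<\infty$ and $\Lambda_\delta(\ph,\cdot,\Omega)$ has no Gamma-limit in $L^2(\Omega)$.
\end{thm}

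We do not obtain a closed formula for $\kappa(\ph)$ for every law. Outside the cases listed above, the constant is described only by (\ref{defn:cell}) and by the stated bounds.

The proof of Theorem~\ref{thm:main} rests on the following observation. If we compose $u$ with a rescaled profile $w$, and average over the translations of $w$, we get the energy of $u$ itself for a \emph{new} interaction law $\psi$, with $N(\psi)=\E(\ph,w)$. The limsup inequality thus becomes a statement of pointwise convergence, and nothing has to be glued in dimension $d$. The vertical segmentation of~\cite{AGMP} corresponds to $w(x)=\lfloor x\rfloor$. The liminf inequality is reduced to dimension one by slicing, as in~\cite{AGMP}.

For Theorem~\ref{thm:values} we first pass to monotone profiles by the rearrangement inequality of~\cite{GR,AGMP}. We then show that the deviation from the linear profile is measured by a subadditive function. This is a continuous counterpart of the telescopic estimates in~\cite{AGP}.

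In Section~\ref{sec:cell} we connect the cell problem with the cost of oscillations, and in Section~\ref{sec:gamma} we prove Gamma-convergence. Section~\ref{sec:mono} deals with nondecreasing laws, including smooth recovery families. Sections~\ref{sec:decay} and~\ref{sec:counter} contain the proofs of Theorems~\ref{thm:decay} and~\ref{thm:counter}. Throughout, $\avg{f}$ is the mean value of a periodic function $f$, and $|A|$ is the Lebesgue measure of $A$.

\section{A periodic cell problem}\label{sec:cell}

\subsection{Rescaling of profiles}

Let $w\in L^p_{\rm loc}(\R)$ satisfy $w(x+L)=w(x)+H$ with $L,H>0$, and let $\delta>0$. Then $\widetilde w(x):=\delta^{-1}w(\delta Lx/H)$ is a profile with $T=H/\delta$, and a change of variables gives
\begin{equation}\label{eq:scaling}
P_\delta(w):=\int_0^Ldx\int_0^\infty\frac{\ph_\delta(w(x+h)-w(x))}{h^{1+p}}\,dh
=\frac{H^p}{L^{p-1}}\,\E(\ph,\widetilde w).
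\end{equation}

\subsection{Asymptotic cost of oscillations}

In the next proof we extend a function by its values at two well-chosen points. This device comes from~\cite{BN3}.

\begin{prop}[Cost of an oscillation]\label{prop:osc}
Let $\ph$ satisfy (\ref{hp:tail}), let $\delta_k\to0^+$, and let $u_k\to u$ in $L^p((a,b))$. Assume that $A$ and $B$ are real numbers such that
\[
\lim_{r\to0^+}\frac1r\int_a^{a+r}|u-A|=\lim_{r\to0^+}\frac1r\int_{b-r}^b|u-B|=0 .
\]
Then
\[
\liminf_{k\to\infty}\Lambda_{\delta_k}(\ph,u_k,(a,b))\ge2\kappa(\ph)\frac{|B-A|^p}{(b-a)^{p-1}}.
\]
If all the $u_k$ are nondecreasing, $\kappa(\ph)$ can be replaced by the infimum of $\E(\ph,\cdot)$ over nondecreasing profiles.
\end{prop}

\begin{proof}
We may assume that $A<B$, that the liminf is a limit, and that the energies are bounded by some $M>0$. Fix $0<\ep<\min\{1,(B-A)/2\}$, and choose $r<\min\{1,(b-a)/4\}$ such that both averages in the statement are less than $\ep/4$. The same is then true for $u_k$ when $k$ is large.

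\step{Construction of a profile}
The function
\[
e_k(x):=\int_a^b\frac{\ph_{\delta_k}(u_k(y)-u_k(x))}{|y-x|^{1+p}}\,dy
\]
has integral at most $M$. By Markov's inequality there are $a_k\in(a,a+r)$ and $b_k\in(b-r,b)$ such that
\[
|u_k(a_k)-A|\le\ep,\qquad|u_k(b_k)-B|\le\ep,\qquad e_k(a_k)\le\frac{2M}r,\qquad e_k(b_k)\le\frac{2M}r.
\]
Set $c:=\ep r$, $L_k:=b_k-a_k+c$, and $H_k:=u_k(b_k)-u_k(a_k)>0$. Define $w_k:=u_k$ on $[a_k,b_k]$ and $w_k:=u_k(b_k)$ on $(b_k,b_k+c)$, and extend it by $w_k(x+L_k)=w_k(x)+H_k$. Then $w_k=u_k(a_k)$ on $(a_k-c,a_k)$. If $u_k$ is nondecreasing, so is $w_k$.

\step{Short-range interactions}
Two points at distance less than $c$ lie in the same copy of $[a_k,b_k]$, or in the same plateau, or one in a copy and the other in an adjacent plateau. Pairs of the second kind cost nothing. For the third kind, moving the point of the plateau to the adjacent endpoint of the copy keeps its value and shortens the distance. So the part of $P_{\delta_k}(w_k)$ with $h<c$ is at most
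\[
\tfrac12\Lambda_{\delta_k}(\ph,u_k,(a,b))+c\big(e_k(a_k)+e_k(b_k)\big)\le\tfrac12\Lambda_{\delta_k}(\ph,u_k,(a,b))+4M\ep .
\]

\step{Long-range interactions}
Write $w_k(x)=s_kx+g_k(x)$, where $s_k=H_k/L_k$ and $g_k$ is $L_k$-periodic. The slopes $s_k$ are bounded by some $s$, and $\int_0^{L_k}|g_k|^p$ is bounded. Since $\Phi$ is nondecreasing,
\[
\ph_\delta(w_k(x+h)-w_k(x))\le\Phi_\delta(3sh)+\Phi_\delta(3g_k(x))+\Phi_\delta(3g_k(x+h)).
\]
So the part of $P_{\delta_k}(w_k)$ with $h\ge c$ is at most
\[
L_k(3s)^p\int_{3sc/\delta_k}^\infty\frac{\Phi(t)}{t^{1+p}}\,dt+\frac{2}{pc^p}\int_0^{L_k}\Phi_{\delta_k}(3g_k(x))\,dx .
\]
The first term tends to $0$ by (\ref{hp:tail}). The same assumption gives $\Phi(t)=o(t^p)$ at infinity, so for every $\theta>0$ we have $\Phi_\delta(t)\le\theta|t|^p+C_\theta\delta^p$. Hence the second term tends to $0$ as well.

\step{Conclusion}
By (\ref{eq:scaling}),
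\[
\kappa(\ph)\frac{(B-A-2\ep)^p}{(b-a+\ep)^{p-1}}\le\liminf_{k\to\infty}P_{\delta_k}(w_k)\le\frac12\lim_{k\to\infty}\Lambda_{\delta_k}(\ph,u_k,(a,b))+4M\ep,
\]
and we let $\ep\to0^+$.
\end{proof}

\section{Gamma-convergence in any dimension}\label{sec:gamma}

\subsection{Gamma-liminf}

Let first $\Omega\subseteq\R$ be open and $u\in L^p(\Omega)$. It is classical that $\Lambda_0(u,\Omega)$ is the supremum of
\[
\sum_i\frac{|u(b_i)-u(a_i)|^p}{(b_i-a_i)^{p-1}}
\]
over finite families of non-overlapping intervals $[a_i,b_i]\subset\Omega$ whose endpoints are Lebesgue points of $u$. The functional $\Lambda_\delta$ is superadditive on disjoint sets. Therefore Proposition~\ref{prop:osc} gives
\begin{equation}\label{eq:liminf1}
\liminf_{k\to\infty}\Lambda_{\delta_k}(\ph,u_k,\Omega)\ge2\kappa(\ph)\Lambda_0(u,\Omega)
\end{equation}
whenever $\delta_k\to0^+$ and $u_k\to u$ in $L^p(\Omega)$.

Now let $\Omega\subseteq\R^d$. For $\sigma\in\mathbb{S}^{d-1}$ and $z\in\sigma^\perp$, set $\Omega^{\sigma,z}:=\{t\in\R:z+t\sigma\in\Omega\}$ and $u^{\sigma,z}(t):=u(z+t\sigma)$. Polar coordinates and the slicing theory of Sobolev and $BV$ functions (see~\cite[Section~3.11]{AFP} and~\cite[Section~4]{AGMP}) give
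\begin{align*}
\int_{\mathbb{S}^{d-1}}d\sigma\int_{\sigma^\perp}\Lambda_\delta(\ph,u^{\sigma,z},\Omega^{\sigma,z})\,dz&=2\Lambda_\delta(\ph,u,\Omega),\\
\int_{\mathbb{S}^{d-1}}d\sigma\int_{\sigma^\perp}\Lambda_0(u^{\sigma,z},\Omega^{\sigma,z})\,dz&=G_{d,p}\Lambda_0(u,\Omega).
\end{align*}
Given $u_\delta\to u$ in $L^p(\Omega)$, choose a sequence $\delta_k$ that realizes the liminf of the energies and satisfies $\sum_k\|u_{\delta_k}-u\|_p^p<\infty$. For every $\sigma$, almost all the sections converge in $L^p$. Fatou's lemma and (\ref{eq:liminf1}) then yield
\[
\liminf_{\delta\to0^+}\Lambda_\delta(\ph,u_\delta,\Omega)\ge G_{d,p}\,\kappa(\ph)\,\Lambda_0(u,\Omega).
\]

\subsection{Gamma-limsup}

In this subsection $\Omega$ is as in Theorem~\ref{thm:main}. Assumption (\ref{hp:tail}) is not used.

\begin{lemma}[Pointwise convergence]\label{lemma:pointwise}
Let $\psi$ be a continuous law, and assume that $\psi\le\Psi$ for some nondecreasing $\Psi$ with $N(\Psi)<\infty$. Then for every $u\in C^\infty_c(\R^d)$,
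\[
\lim_{\delta\to0^+}\Lambda_\delta(\psi,u,\Omega)=G_{d,p}N(\psi)\Lambda_0(u,\Omega).
\]
\end{lemma}

\begin{proof}
Let $D$ be an open ball containing the support of $u$. By symmetry, and with $y=x+\delta h$,
\[
\Lambda_\delta(\psi,u,\Omega)=\int_{D\cap\Omega}dx\int_{\R^d}\chi(x+\delta h)\,\psi\left(\frac{|u(x+\delta h)-u(x)|}\delta\right)\frac{dh}{|h|^{d+p}},
\]
where $\chi:=\one_{D\cap\Omega}+2\cdot\one_{\Omega\setminus D}$. The integrand is dominated by $2\Psi(\|\nabla u\|_\infty|h|)|h|^{-d-p}$ and converges to $\psi(|\nabla u(x)\cdot h|)|h|^{-d-p}$. The integral of the latter in $h$ is $G_{d,p}N(\psi)|\nabla u(x)|^p$.
\end{proof}

\begin{prop}[Recovery by composition]\label{prop:recovery}
Let $w$ be a profile with $\E(\ph,w)<\infty$, let $u\in C^\infty_c(\R^d)$, and let $\ep\in(0,1)$. Then there are $\tau_\delta\in\R$ and $\lambda_\delta\in(1,1+\ep)$ such that the functions
\[
u_\delta:=\delta\left[w\left(\tau_\delta+\frac{\lambda_\delta u}\delta\right)-w(\tau_\delta)\right]
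\]
satisfy $\limsup_{\delta\to0^+}\|u_\delta-u\|_p\le\ep\|u\|_p$ and
\[
\limsup_{\delta\to0^+}\Lambda_\delta(\ph,u_\delta,\Omega)\le(1+\ep)^pG_{d,p}\,\E(\ph,w)\,\Lambda_0(u,\Omega).
\]
\end{prop}

\begin{proof}
Let $u_{\delta,\tau,\lambda}$ be defined by the same formula, with parameters $(\tau,\lambda)\in Q:=(0,T)\times(1,1+\ep)$.

\step{The averaged law}
For $t\in\R$ we set
\[
\psi_0(t):=\frac1T\int_0^T\ph(|w(\tau+t)-w(\tau)|)\,d\tau,
\qquad
\psi(t):=\frac1\ep\int_1^{1+\ep}\psi_0(\lambda t)\,d\lambda .
\]
By periodicity $\psi_0$ is even, and the interval $(0,T)$ can be replaced by any of its translates. So, by Tonelli's theorem, the average of $\Lambda_\delta(\ph,u_{\delta,\tau,\lambda},\Omega)$ over $Q$ is exactly $\Lambda_\delta(\psi,u,\Omega)$. Moreover $N(\psi_0)=\E(\ph,w)$, and hence $N(\psi)\le(1+\ep)^p\E(\ph,w)$.

For $t>0$ we have
\[
\psi(t)=\frac1{\ep t}\int_t^{(1+\ep)t}\psi_0(s)\,ds\le\Psi(t):=\frac2\ep\int_0^{2t}\frac{\psi_0(s)}s\,ds .
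\]
The function $\Psi$ is nondecreasing, tends to $0$ at the origin, and satisfies $N(\Psi)=2^{p+1}N(\psi_0)/(p\ep)<\infty$. Thus $\psi$ is continuous on $[0,\infty)$, and Lemma~\ref{lemma:pointwise} applies to it.

\step{Choice of the parameters}
The function $g(x):=w(x)-x$ is periodic, and
\[
u_{\delta,\tau,\lambda}-\lambda u=\delta\big[g(\tau+\lambda u/\delta)-g(\tau)\big]
\]
vanishes outside the support of $u$. So the average of $\|u_{\delta,\tau,\lambda}-\lambda u\|_p^p$ over $Q$ is at most $(2\delta)^p\avg{|g|^p}|\operatorname{supp}u|$. It is now enough to choose $(\tau_\delta,\lambda_\delta)\in Q$ at which
\[
\Lambda_\delta(\ph,u_{\delta,\tau,\lambda},\Omega)+\delta^{-1/2}\|u_{\delta,\tau,\lambda}-\lambda u\|_p^p
\]
does not exceed its average.
\end{proof}

Assume that $\kappa(\ph)<\infty$. Letting $\ep\to0^+$ and $\E(\ph,w)\to\kappa(\ph)$, a diagonal argument gives a recovery family for every $u\in C^\infty_c(\R^d)$. The restrictions of these functions to $\Omega$ are dense in $L^p(\Omega)$, and dense in energy for $\Lambda_0$. A second diagonal argument then covers every $u\in L^p(\Omega)$. If $\kappa(\ph)=\infty$, the limit is finite only on constants, which have zero energy.

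This proves Theorem~\ref{thm:main}, except for the smoothness of recovery families, which is proved in Section~\ref{sec:smooth}.

\section{Nondecreasing interaction laws}\label{sec:mono}

In this section $\ph$ is nondecreasing and satisfies (\ref{hp:tail}). Its left-continuous version $\ph_-\le\ph$ can be written as $\ph_-(t)=\mu([0,t))$ for a nonnegative measure $\mu$. For every profile $w$ and every $t\ge0$ we set $W(t):=\E(\one_{(t,\infty)},w)$. This function is nonincreasing and right-continuous, and
\begin{equation}\label{eq:layer}
\E(\ph_-,w)=\int W(t)\,d\mu(t),
\qquad
N(\ph)=N(\ph_-)=\int\frac{d\mu(t)}{p\,t^p}.
\end{equation}

\subsection{Monotone rearrangement}

Let $u^*$ denote the nondecreasing rearrangement of a measurable function $u:(a,b)\to\R$. We use the inequality
\begin{equation}\label{eq:GR}
\iint_{|u^*(y)-u^*(x)|>t}\frac{dx\,dy}{|y-x|^{1+p}}\le\iint_{|u(y)-u(x)|>t}\frac{dx\,dy}{|y-x|^{1+p}}
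\qquad\forall t\ge0,
\end{equation}
which goes back to A.~M.~Garsia and E.~Rodemich~\cite{GR}. For integer-valued $u$ with finite image and positive integers $t$, it is~\cite[Theorem~2.4]{AGMP}. For $t>0$ the general case follows by applying that result, with threshold $n$, to $\lfloor nu/t\rfloor$ truncated at $\pm n^2$, and using Fatou's lemma. The case $t=0$ follows by monotone convergence.

\begin{prop}[Reduction to monotone profiles]\label{prop:mono}
The constant $\kappa(\ph_-)$ is the infimum of $\E(\ph_-,\cdot)$ over nondecreasing profiles.
\end{prop}

\begin{proof}
Given a profile $w$, the functions $u_\delta(x):=\delta w(x/\delta)$ converge to $x$ in $L^p((0,1))$, and
\[
\limsup_{\delta\to0^+}\Lambda_\delta(\ph_-,u_\delta,(0,1))\le2\E(\ph_-,w).
\]
Rearrangement is a contraction in $L^p$, so $u_\delta^*\to x$ as well. By (\ref{eq:GR}), rearrangement does not increase the energy. We conclude by applying the last statement of Proposition~\ref{prop:osc} to $u_\delta^*$.
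\end{proof}

\subsection{A subadditive function}

Let $w$ be a nondecreasing profile. Consider its inverse $v(z):=\inf\{x:w(x)>z\}$ and, for $t>0$, the function
\[
\ell_t(z):=v(z+t)-v(z).
\]
It is nonnegative, bounded and $T$-periodic, with $\avg{\ell_t}=t$. Let
\[
g(\ell):=\frac{\ell^{1-p}}{p(p-1)}\quad\text{if }p>1,
\qquad
g(\ell):=-\log\ell\quad\text{if }p=1,
\]
with $g(0)=\infty$. In both cases $g$ is convex and $g'(\ell)=-1/(p\ell^p)$. We define
\[
\eta(t):=\avg{g(\ell_t/t)}-g(1).
\]
By Jensen's inequality, $\eta(t)\in[0,\infty]$.

\begin{lemma}[Deviation from the linear profile]\label{lemma:eta}
The function $t\mapsto t\,\eta(t)$ is subadditive. For $0<s<t$ we have
\begin{equation}\label{eq:intW}
\int_s^tW(r)\,dr=\avg{\int_{\ell_s}^{\ell_t}\frac{d\ell}{p\,\ell^p}}.
\end{equation}
If $\eta(s)=\infty$, this quantity is infinite. If $\eta(t)<\infty$, then
\begin{equation}\label{eq:eta}
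\int_s^tW(r)\,dr=\int_s^t\frac{dr}{p\,r^p}+\frac{\eta(s)}{s^{p-1}}-\frac{\eta(t)}{t^{p-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\ell_{s+t}(z)=\ell_s(z)+\ell_t(z+s)$, convexity gives
\[
(s+t)\,g\left(\frac{\ell_{s+t}(z)}{s+t}\right)\le s\,g\left(\frac{\ell_s(z)}s\right)+t\,g\left(\frac{\ell_t(z+s)}t\right).
\]
Subadditivity follows by averaging in $z$.

For $x<y$ we have
\[
\big|\{r\in(s,t):w(y)-w(x)>r\}\big|=\big|\{z:w(x)\le z,\ z+s<w(y)\le z+t\}\big|.
\]
We integrate this identity against $(y-x)^{-1-p}$. The conditions on the right are invariant when $x$, $y$, $z$ are all shifted by $T$, so we may restrict $z$ to one period instead of $x$. This gives
\[
\int_s^tW(r)\,dr=\frac1T\int_0^Tdz\int_{v(z+s)}^{v(z+t)}dy\int_{-\infty}^{v(z)}\frac{dx}{(y-x)^{1+p}},
\]
which is (\ref{eq:intW}).

Now set $F(t):=\avg{g(\ell_t)}=g(t)+t^{1-p}\eta(t)$. Formula (\ref{eq:intW}) gives $F(s)=F(t)+\int_s^tW$, and hence (\ref{eq:eta}). Finally, suppose that $\int_s^tW<\infty$. Since $W$ is nonincreasing, the same holds for all larger $t$. For $t\ge T$ we have $\ell_t\ge T$, so $F(t)<\infty$. Therefore $\eta(s)<\infty$.
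\end{proof}

Subadditivity implies $\eta(ns)\le\eta(s)$ for every positive integer $n$. Hence
\begin{equation}\label{eq:multiple}
\int_s^{ns}W(r)\,dr\ge\int_s^{ns}\frac{dr}{p\,r^p}.
\end{equation}
For $n=2$ and $\eta(s)<\infty$ we get more precisely
\[
sW(s)\ge\int_s^{2s}W\ge s^{1-p}\left(\frac{C_p}p+(1-2^{1-p})\eta(s)\right)=\frac{C_p}p\avg{\ell_s^{1-p}}.
\]
If $\eta(s)=\infty$, then $W(s)=\infty$. In both cases, by Jensen's inequality,
\begin{equation}\label{eq:Wlow}
W(s)\ge\frac{C_p}{p\,s}\avg{\ell_s^{1-p}}\ge\frac{C_p}{p\,s^p}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:values}}

By Proposition~\ref{prop:mono}, in the lower bounds we can assume that $w$ is nondecreasing.

\step{General bounds}
Statement~(1) follows from (\ref{eq:layer}), (\ref{eq:Wlow}), and $\kappa(\ph)\ge\kappa(\ph_-)$. In the other two statements $\ph=\ph_-$.

\step{Laws that are concave after a threshold}
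Let $W_0$ correspond to the profile $w_0(x):=\lfloor x\rfloor$. It is constant on each $[n,n+1)$, because the increments of $w_0$ are integers. For $w_0$ we have $\ell_n\equiv n$, so by (\ref{eq:intW}) this constant is $\int_n^{n+1}dr/(pr^p)$. Hence $\E(\ph,w_0)$ is the sum in statement~(2).

We claim that
\begin{equation}\label{eq:major}
\int_1^tW\ge\int_1^tW_0\qquad\forall t\ge1 .
\end{equation}
We may assume that the left-hand side is finite. For integer $t$ the claim is (\ref{eq:multiple}). Between consecutive integers, the left-hand side is concave and the right-hand side is affine. This proves (\ref{eq:major}).

The measure $\mu$ is the sum of an atom at $1$ and of a nonincreasing density on $(1,\infty)$. The density is a superposition of functions $\one_{(1,t)}$, to which (\ref{eq:major}) applies. For the atom, $W(1)\ge C_p/p=W_0(1)$ by (\ref{eq:Wlow}). Therefore $\E(\ph,w)\ge\E(\ph,w_0)$.

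\step{Laws that are concave in $t^{p+2}$}
Such a law is $o(t^p)$ at infinity, so it is a superposition with nonnegative weights of the laws $\min\{t,a\}^{p+2}$ with $a>0$. Both $\E$ and $N$ are linear in the law. Hence it suffices to prove that $\E(\ph,w)\ge N(\ph)$ for $\ph(t)=\min\{t,a\}^{p+2}$. In this case
\[
\E(\ph,w)=(p+2)\int_0^at^{p+1}W(t)\,dt=(p+2)(p+1)\int_0^as^p\,ds\int_s^aW(t)\,dt .
\]
If $\eta(a)=\infty$, then $W=\infty$ on $(0,a]$ and we are done. Otherwise (\ref{eq:eta}) gives
\[
\E(\ph,w)-N(\ph)=(p+2)\left[(p+1)\int_0^as\,\eta(s)\,ds-a^2\eta(a)\right].
\]
Integrating $a\eta(a)\le s\eta(s)+(a-s)\eta(a-s)$ over $s\in(0,a)$, we find $a^2\eta(a)\le2\int_0^as\,\eta(s)\,ds$. Since $p+1\ge2$, the bracket is nonnegative.\qed

\subsection{Smooth recovery families}\label{sec:smooth}

If $w$ is smooth, the functions in Proposition~\ref{prop:recovery} belong to $C^\infty_c(\R^d)$, and the diagonal arguments only select among such functions. So the following result completes the proof of Theorem~\ref{thm:main}.

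\begin{prop}[Smooth profiles]
If $\kappa(\ph)<\infty$, then $\kappa(\ph)$ is the infimum of $\E(\ph,\cdot)$ over smooth profiles.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:values} we have $N(\ph)<\infty$, and in particular $\ph(0^+)=0$. Let $w$ be a nondecreasing profile with $\E(\ph_-,w)<\infty$.

\step{Lipschitz approximation}
For $\ep\in(0,1/2)$, the inverse $w^\ep$ of $(1-\ep)v(z)+\ep z$ is a nondecreasing Lipschitz profile, for which $\ell^\ep_t=(1-\ep)\ell_t+\ep t$. From (\ref{eq:intW}) we obtain
\[
\int_s^tW^\ep\le(1-\ep)^{1-p}\int_s^tW+\frac{t-s}p\avg{\ep\,(\ell_s^\ep)^{-p}},
\]
and by right-continuity
\[
W^\ep(s)\le(1-\ep)^{1-p}W(s)+\frac1p\avg{\ep\,(\ell_s^\ep)^{-p}}.
\]
We have $\ep(\ell^\ep_s)^{-p}\le2^{p-1}\ell_s^{1-p}/s$. By (\ref{eq:Wlow}), this bound is integrable with respect to $dz\,d\mu(s)$ on $(0,T)\times(0,\infty)$. For $\mu$-almost every $s$ we have $\eta(s)<\infty$, so $\ell_s>0$ almost everywhere. Dominated convergence gives $\limsup_{\ep\to0^+}\E(\ph_-,w^\ep)\le\E(\ph_-,w)$.

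\step{Convolution}
We may now assume that $w$ is Lipschitz with constant $K$. Let $w_j$ be its mollifications, and let $\lambda\in(0,1)$. Then $\ph(\lambda|w_j(x+h)-w_j(x)|)\le\ph(Kh)$, and the limsup in $j$ of the left-hand side is at most $\ph_-(|w(x+h)-w(x)|)$. By the reverse Fatou lemma, the smooth profiles $\widehat w_j(x):=\lambda w_j(x/\lambda)$ satisfy
\[
\limsup_{j\to\infty}\E(\ph,\widehat w_j)\le\lambda^{-p}\E(\ph_-,w).
\]
We let $\lambda\to1$, and use Proposition~\ref{prop:mono} together with $\kappa(\ph_-)\le\kappa(\ph)$.
\end{proof}

\section{Interaction laws that vanish at infinity}\label{sec:decay}

Here we prove the three statements of Theorem~\ref{thm:decay}.

\subsection{Slow decay}

Assume that $\ph(t)\ge c\,t^{-p(p-1)}$ for $t\ge t_0$, with $c,t_0>0$. By Theorem~\ref{thm:values}, $\kappa(\one_{(t_0,\infty)})\ge C_p/(pt_0^p)$. This settles the case $p=1$, so let $p>1$.

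Let $w$ be a profile with $\E(\ph,w)<\infty$. Let $m(h,t)$ be the fraction of points $x$ in a period for which $|w(x+h)-w(x)|>t$, and set
\[
\rho(h):=\frac{m(h,t_0)}h,
\qquad
\psi(h):=\avg{\ph(|w(\cdot+h)-w|)} .
\]
Then $\E(\ph,w)=\int_0^\infty\psi(h)h^{-1-p}\,dh$.

\step{Absence of jumps}
For small $h$, the increments between $t_0$ and $h^{-1/p}$ give
\[
\psi(h)\ge c\,h^{p-1}\big(m(h,t_0)-m(h,h^{-1/p})\big).
\]
By Chebyshev's inequality and the continuity of translations in $L^p$,
\[
m(h,h^{-1/p})\le h\avg{|w(\cdot+h)-w|^p}=o(h).
\]
Hence $\rho(h)\le c^{-1}\psi(h)h^{-p}+o(1)$ as $h\to0^+$. The function $\psi(h)h^{-p}$ is integrable with respect to $dh/h$, so it is summable along the sequence $2^{-j}h$ for almost every $h$. For such $h$ we obtain $\rho(2^{-j}h)\to0$.

\step{Comparison with the threshold law}
Splitting an increment at the midpoint, as in~\cite{Ng06}, we find $m(h,2t_0)\le2m(h/2,t_0)$. Moreover $m(h,t_0)-m(h,2t_0)\le K\psi(h)$ with $K:=(2t_0)^{p(p-1)}/c$. Therefore
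\[
\rho(h)\le K\frac{\psi(h)}h+\rho(h/2).
\]
Iterating, we get $\rho(h)\le K\sum_{j\ge0}\psi(2^{-j}h)/(2^{-j}h)$ for almost every $h$. It follows that
\[
\frac{C_p}{p\,t_0^p}\le\E(\one_{(t_0,\infty)},w)=\int_0^\infty\frac{\rho(h)}{h^p}\,dh\le K\sum_{j\ge0}2^{-j(p-1)}\,\E(\ph,w),
\]
and hence $\kappa(\ph)>0$.\qed

\subsection{Fast decay}

Now $\ph$ is bounded, and $\ph(t)\le Ct^{-\alpha}$ for $t\ge1$. The idea is to hide a jump behind a tall spike, the two sides of this spike behind taller ones, and so on.

Choose $\lambda>0$ so small that $Q:=(4\lambda)^{-1/p}\ge2$ and
\[
2\lambda^{1-p}Q^{-\alpha}=2\cdot4^{\alpha/p}\lambda^{\alpha/p-(p-1)}<1 .
\]
Consider the Cantor set in $[0,1]$ with ratio $\lambda$. For $k\ge0$ it has $2^k$ gaps of generation $k$, each of length less than $\lambda^k$. They lie at distance at least $\lambda^{k+1}$ from the earlier gaps and from $\R\setminus[0,1]$.

Given $J\ge1$, set $w:=2JQ^k$ on the gaps of generation $k$, and $w:=J$ on the rest of $[0,2)$. Extend it by $w(x+2)=w(x)+J$. Since $2\lambda Q^p=1/2$, we have $w\in L^p_{\rm loc}(\R)$.

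Pairs at distance at least $1$ contribute at most $2\sup\ph/p$ to $P_1(w)$. Consider a pair at distance less than $1$ with different values. Up to null sets and translations by periods, the point with the higher value lies in a gap of some generation $k$. The other one lies in an earlier gap, or in $(-1,0)\cup(1,2)$. Their values differ by at least $JQ^k$, so these pairs contribute at most
\[
\sum_{k\ge0}(2\lambda)^k\cdot CQ^{-\alpha k}\cdot\frac2p\,\lambda^{-p(k+1)}<\infty .
\]
Thus $P_1(w)$ is bounded independently of $J$. By (\ref{eq:scaling}), $\kappa(\ph)\le2^{p-1}P_1(w)/J^p\to0$ as $J\to\infty$.\qed

\subsection{Arbitrary decay for the total variation}

Let $p=1$, and let $M,R,S>1$. Let $w$ be the inverse of a function $v$ such that $v'(z)$ has mean value $1$ and is proportional to $\exp(M\operatorname{dist}(z,2S\Z))$. Changing variables,
\[
\E(\ph,w)=\avg{\int_0^\infty\ph(t)\,k(\cdot,t)\,dt},
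\qquad
k(z,t):=\frac{v'(z)v'(z+t)}{(v(z+t)-v(z))^2}.
\]
Since $\log v'$ is $M$-Lipschitz,
\[
k(z,t)\le\frac{e^{3Mt}}{t^2},
\qquad
\int_1^\infty k(z,t)\,dt=\frac{v'(z)}{v(z+1)-v(z)}\le e^M .
\]
If $(z,z+t)$ does not meet $S\Z$, then $k(z,t)=M^2/(4\sinh^2(Mt/2))$. For $t\le R$, this condition fails for a fraction at most $R/S$ of the points $z$. Therefore
\[
\kappa(\ph)\le\int_0^\infty\frac{M^2\ph(t)}{4\sinh^2(Mt/2)}\,dt+\frac RS\,e^{3MR}N(\ph)+e^M\sup_{t\ge R}\ph(t).
\]
We let $S\to\infty$, then $R\to\infty$, and finally $M\to\infty$. The first integral tends to $0$ because its integrand is dominated by $\ph(t)/t^2$.\qed

\begin{rmk}
Smooth recovery families may fail to exist without monotonicity. For $p>1$ and $\ph=\one_{(1,2]}$ the Gamma-limit is $0$. On the other hand, the midpoint splitting gives $\Lambda_\delta(\ph,u,\R^d)\ge(1-2^{1-p})\Lambda_\delta(\one_{(1,\infty)},u,\R^d)$ for every $u\in C^\infty_c(\R^d)$.
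\end{rmk}

\section{An integrable law without Gamma-limit}\label{sec:counter}

We prove Theorem~\ref{thm:counter}. Let $p=2$, $\Omega=(-1,1)$ and $u:=\one_{(0,1)}$. We show that the Gamma-liminf at $u$ is $0$, while the Gamma-limsup is positive.

\subsection{Construction of the law}

Set $Z_0:=10$ and, for $j\ge1$, $Z_j:=Z_{j-1}^{100}$ and
\[
A_j:=[Z_j-Z_{j-1},Z_j],
\qquad
B_j:=\{t:2Z_{j-1}\le|t-Z_j|\le3Z_{j-1}^2\}.
\]
Let $\ph$ be the continuous function such that
\begin{itemize}
\item $\ph=0$ on $[0,1/2]$, \ $\ph=Z_{j+1}^{-2.2}$ on $A_j$, \ and $\ph=Z_j^{2.96}$ on $B_j$;
\item $\ph=1$ at the points of $[1,\infty)$ at distance at least $1$ from all the sets $A_j$ and $B_j$;
\item $\ph$ is affine on each remaining interval.
\end{itemize}
Since $Z_{j-1}^2=Z_j^{0.02}$, the region near $Z_j$ where $\ph>1$ contributes $O(Z_j^{-0.02})$ to $N(\ph)$. Hence $N(\ph)<\infty$. For all $k\ge1$ and $t\ge1$ we also have
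\begin{equation}\label{eq:altern}
\ph(t)\ge Z_k^{-2.2}
\qquad\text{or}\qquad
|t-Z_j|\le2Z_{j-1}\ \text{ for some }j\ge k.
\end{equation}

\subsection{A sequence with vanishing energy}

Let $\delta:=1/Z_k$ and $l_j:=Z_j^{-2.1}$. Set $u_k:=0$ on $(-1,0)$ and $u_k:=1=\delta Z_k$ on $(l_{k+1},1)$. In $[0,l_{k+1}]$ we perform a Cantor construction. At step $j\ge k+1$ we remove the middle part of each remaining interval of length $l_j$, leaving two intervals of length $l_{j+1}$, and we set $u_k:=\delta Z_j$ on the removed parts. Then
\[
\|u_k-u\|_2^2\le\sum_{j>k}2^jl_jZ_j^2\to0 .
\]
For $j\ge k$, the set $\{u_k=\delta Z_j\}$ consists of at most $2^j$ intervals. Up to a null set, it lies at distance at least $l_{j+1}$ from $\{u_k<\delta Z_j\}$, and the corresponding increments belong to $\delta A_j$. Therefore
\[
\Lambda_\delta(\ph,u_k,\Omega)\le2\delta^2\sum_{j\ge k}2^j\,\frac{Z_{j+1}^{-2.2}}{l_{j+1}}\to0 .
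\]

\subsection{A sequence with positive energy}

Now let $\delta:=Z_{k-1}^{-2}=Z_k^{-0.02}$ and $E:=10^{-3}$. Assume by contradiction that, along a subsequence, $u_k\to u$ in $L^2(\Omega)$ and $\Lambda_\delta(\ph,u_k,\Omega)\le E$. In the sequel $k$ is large.

\step{Useful spikes are thin}
Consider
\[
X_1:=\left\{\big||u_k|-\delta Z_k\big|\le\tfrac32\right\},
\qquad
X_2:=\left\{|u_k|\ge\tfrac12\delta Z_{k+1}\right\}.
\]
The two sets $Y_b:=\{|u_k-b|\le1/4\}$, with $b\in\{0,1\}$, have measure at least $1/2$. If $x\in X_1$, then $u_k(x)=\pm\delta Z_k+s$ with $|s|\le3/2$, and we can choose $b$ with $|s-b|\ge1/2$. For this choice, $|u_k(x)-u_k(y)|\in\delta B_k$ for all $y\in Y_b$. Hence $E\ge|X_1|\,\delta^2Z_k^{2.96}/16$, that is, $|X_1|=O(Z_k^{-2.92})$.

Chebyshev's inequality gives a much smaller bound for $|X_2|$. With $h_0:=Z_k^{-2.5}$ we conclude that $|X_1\cup X_2|=o(h_0)$.

\step{Choice of a dyadic grid}
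We use dyadic discretization in the spirit of~\cite{GP}. Let $n$ be the least integer with $2^nh_0\ge2$. Choose $h\in(h_0,2h_0)$ with probability $dh/(h\log2)$, and then $x_0$ uniformly in $(0,2^nh)$. We call \emph{dyadic} the intervals $x_0+2^ih[m,m+1]$ with $0\le i\le n$ and $m\in\Z$. For a dyadic $J\subset\Omega$, let $\Delta_J$ be the absolute value of the increment of $u_k$ between its endpoints. The sum
\[
S:=\sum_{J\subset\Omega}\frac{\ph_\delta(\Delta_J)}{|J|}
\]
has expectation at most $\Lambda_\delta(\ph,u_k,\Omega)/(2\log2)\le E$. So $S\le2E$ with probability at least $1/2$.

With probability tending to $1$, the grid $x_0+h\Z$ avoids $X_1\cup X_2$, meets $Y_0$ at a point $x_1<0$, and meets $Y_1$ at a positive point. We fix a grid with all these properties.

Let $x_2$ be the first grid point after $x_1$ at which $|u_k|\ge3/4$. We claim that $\Delta_J\le\delta$ for every dyadic $J\subseteq[x_1,x_2]$ of length $h$. If not, we apply (\ref{eq:altern}) to $t=\Delta_J/\delta$. The first alternative gives $S\ge\delta^2Z_k^{-2.2}/(2h_0)>2E$. Since $|u_k|<3/4$ at the left endpoint of $J$, the second alternative puts the right endpoint in $X_1\cup X_2$. Both are impossible.

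\step{Counting intervals}
Call a dyadic $J\subseteq[x_1,x_2]$ \emph{calm} if $\Delta_{J'}\le\delta$ for every dyadic $J'\subseteq J$. By the claim, the maximal calm intervals tile $[x_1,x_2]$. Since $|u_k(x_2)-u_k(x_1)|\ge1/2$, there are at least $1/(2\delta)$ of them. At most $2(n+1)=o(1/\delta)$ of them have a parent that is not contained in $[x_1,x_2]$. Let $J_1,\dots,J_r$ be the others, so that $r\ge1/(4\delta)$.

The parent of each $J_i$ is not calm, so it contains a minimal non-calm interval $J'$. Both halves of $J'$ are calm. Hence $\delta<\Delta_{J'}\le2\delta$, and $\ph_\delta(\Delta_{J'})=\delta^2$. For a given $J'$, the intervals $J_i$ whose parent contains $J'$ have length at least $|J'|/2$, and there are at most two of each length. The sum of their reciprocal lengths is therefore at most $8/|J'|$. By the Cauchy--Schwarz inequality,
\[
\frac1{32\,\delta^2}\le\frac{r^2}2\le\sum_{i=1}^r\frac1{|J_i|}\le\frac{8S}{\delta^2}\le\frac{16E}{\delta^2}.
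\]
This gives $E\ge1/512$, a contradiction.\qed

\end{document}
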